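\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Quasi-stationary distributions in open random maps\\ with a common fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The open Pelikan random map reduces to a solvable Markov chain, which was recently found to have a continuous spectrum of quasi-stationary distributions (QSDs). We prove that such a spectrum occurs in a general class of open random interval maps with a common fixed point, without assuming linearity, expansion, a Markov partition or smoothing by the noise. Every escape rate slower than the principal one is carried by an absolutely continuous QSD. Within natural regularity classes we classify these QSDs, determine their domains of attraction, and calculate the conditioned Lyapunov exponent. For the Pelikan system itself, we disprove the conjecture that the shape of the initial distribution determines its limit, and find the exact spectrum of escape rates of the map.
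\end{abstract}

\section{Introduction}

\subsection{Motivation}

Consider a Markov process $(X_n)$ on a space $\Omega$ from which it can escape. Let $M$ be its transfer operator and $\|\cdot\|$ the total variation norm, so that $\|M^n\mu\|$ is the probability of surviving $n$ steps from the initial distribution $\mu$. Since mass is lost, the role of the invariant measure passes to a \emph{quasi-stationary distribution} (QSD), or \emph{conditionally invariant measure}. This is a probability measure $\nu$ with
\begin{equation}
M\nu=\lambda\nu,\qquad 0<\lambda<1,
\end{equation}
and its escape rate is $\gamma_{\rm esc}=-\ln\lambda$. One asks which QSDs exist, and which of them, if any, is the limit of the conditioned distributions
\begin{equation}
\mu_n:=M^n\mu/\|M^n\mu\|.
\end{equation}
A finite, irreducible, aperiodic chain has one QSD, which attracts every $\mu$ \cite{DS}. On an infinite state space there may be many, and the limit may depend on $\mu$ \cite{SVJ,FKMP}.

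Brevitt and Klages \cite{BK} found this behaviour in an open version of the Pelikan map \cite{Pel}, a random mixture of $2x \bmod 1$ and $x/2$ which displays on--off intermittency. They reduced the map to a countable Markov chain, calculated a one-parameter family of eigenvectors, and determined numerically which of these are positive. They conjectured that a distribution converges to the QSD with the same exponential tail, or `shape', and raised the question of how the Lyapunov exponent depends on the initial distribution. Their calculations rest on a Markov partition, which is lost if $x/2$ is replaced by $x/3$ or if a branch is made nonlinear.

There are two relevant lines of earlier work. In probability, continua of QSDs are known for downward skip-free chains \cite{Yam,BJ}, and domains of attraction have been studied in solvable models. Sufficient tail conditions are known for drifted Brownian motion \cite{MPS,LB} and for the absorbed random walk in continuous time \cite{Pol}. Recently Li \cite{Li} proved that a logarithmic tail condition is necessary and sufficient for stable branching processes in a Brownian environment. Our criterion in Theorem~\ref{thm:stab}(a) has the same form as his. In dynamics, Demers and Young \cite{DY} showed that deterministic open maps can have uncountably many absolutely continuous QSDs, so some restriction is needed for uniqueness. Closest to us, Kaufmann, N\'emeth and Sz\'epfalusy \cite{KNS} found continuously many QSDs with power-law scaling at the fixed point of a deterministic two-branch map, with natural measures concentrated at that point. These results do not cover a nonlinear random map. Its orbits may approach and leave the fixed point many times, and with finitely many maps its transition kernel is atomic.

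\subsection{Outline of results}

In this paper we treat random maps $T_\omega$ of the interval which share the fixed point $0$, with multipliers $a_\omega=T_\omega'(0)$, and which have a hole away from $0$. Elsewhere the maps are almost arbitrary. We define the system, and its principal eigenvalue $\lambda_u$, in Sec.~\ref{sec:system}. In Sec.~\ref{sec:qsd} we construct, for every $\lambda\in(\lambda_u,1)$, an absolutely continuous QSD with
\begin{equation}
\nu((0,x])\sim cx^\sigma\quad(x\to0),\qquad \Exp[a_\omega^{-\sigma}]=\lambda .
\end{equation}
In Sec.~\ref{sec:shape} we show that the escape rate and the local dimension of $\mu$ at $0$ determine each other. We then classify the QSDs whose slow escape is caused by the fixed point. There is exactly one for each $\lambda$ unless the numbers $\ln a_\omega$ lie in a lattice. In Sec.~\ref{sec:stab} we give necessary and sufficient conditions for convergence to these QSDs. The local dimension alone decides the limit precisely when the \emph{differences} of the $\ln a_\omega$ do not lie in a lattice. In Sec.~\ref{sec:qed} we calculate conditioned time averages and Lyapunov exponents. In Sec.~\ref{sec:pelikan} we return to the Pelikan map, where we disprove the conjecture of \cite{BK} and find QSDs which escape faster than the principal one.

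\section{Random map system}\label{sec:system}

\subsection{Definitions}

Let $\Omega=(0,1]$, with Lebesgue measure $m$. Let $\omega_1,\omega_2,\dots$ be i.i.d.\ and $X_n=T_{\omega_n}(X_{n-1})$, where $T_\omega:\Omega\to\Omega\cup\{\partial\}$ is jointly measurable. The hole is $T_\omega^{-1}(\partial)$, and the process is killed at the time $\tau$ when it reaches the isolated point $\partial$. The transfer operator is $(M\eta)(A)=\int\Prb[T_\omega x\in A]\,\eta(\dd x)$ for $A\subset\Omega$. We assume the following.
\begin{itemize}
\item[(A1)] Each $T_\omega$ is continuous $m$-almost everywhere, and preimages of null subsets of $\Omega$ are null.
\item[(A2)] There are $x_0,C,\beta>0$ and $a_\omega\in[1/C,C]$ such that each $T_\omega$ is a $C^1$ map from $(0,x_0]$ into $\Omega$, with $T_\omega(0+)=0$ and $|T_\omega'(x)-a_\omega|\le Cx^\beta$ there.
\item[(A3)] Both $a_\omega<1$ and $a_\omega>1$ have positive probability.
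\end{itemize}
The noise may be discrete or continuous. The maps may have critical points, and may reinject orbits arbitrarily close to $0$. By (A1) and the continuous mapping theorem, applied for each $\omega$,
\begin{equation}\label{eq:cont}
\eta_n\to\eta\ \text{weakly},\ \ \eta\ll m\quad\Longrightarrow\quad M\eta_n\to M\eta\ \text{weakly},\ \ M\eta\ll m .
\end{equation}

We use the coordinate $y=-\ln x$, so that $\Omega=[0,\infty)$ and $Y_n=-\ln X_n$. A function of $y$ also denotes the measure with that density with respect to $\dd y$. Put $\xi_\omega=-\ln a_\omega$, $B=\sup|\xi_\omega|$ and $S_n=\xi_{\omega_1}+\dots+\xi_{\omega_n}$. By (A2), for large $y$ the map $T_\omega$ becomes
\begin{equation}\label{eq:t}
t_\omega(y)=y+\xi_\omega+O(\e^{-\beta y}),\qquad t_\omega'(y)=1+O(\e^{-\beta y}),
\end{equation}
uniformly in $\omega$. The linearised system $x\mapsto a_\omega x$, with no hole, is a random walk on $\R$ with transfer operator $M_0h(y)=\Exp\,h(y-\xi)$. It satisfies $M_0\e^{-sy}=\psi(s)\e^{-sy}$, where
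\begin{equation}
\psi(s):=\Exp[a_\omega^{-s}]=\Exp[\e^{s\xi}],\qquad \chi_s:=-\psi'(s)/\psi(s).
\end{equation}
Up to the sign of $s$, $\ln\psi$ is the moment Lyapunov function \cite{BS}. It is strictly convex, and $\chi_0=\Exp\ln a_\omega$ is the Lyapunov exponent of the fixed point. Under the tilted law $\tP_s$, the $\omega_i$ are i.i.d.\ with their law weighted by $\e^{s\xi}/\psi(s)$, so that $\xi$ has mean $-\chi_s$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Principal escape rate}

With $K$ ranging over compact subsets of $\Omega$, define
\begin{equation}
\lambda_u:=\sup_K\limsup_{n\to\infty}\|M^n(m|_K)\|^{1/n},\qquad
\kappa:=\sup_K\limsup_{n\to\infty}\ \sup_{y\in K}\Prb_y[\tau>n]^{1/n}.
\end{equation}
Thus $\lambda_u\le\kappa\le1$. The principal eigenvalue $\lambda_u$ describes smooth initial distributions supported away from $0$, and $\kappa$ describes the worst starting points.

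\begin{lemma}\label{lem:lower}
Let $s\ge0$ and $\epsilon>0$. For all large $n$ and all $y\ge n(\chi_s^++3\epsilon)$,
\[
\Prb_y[\tau>n]\ge\tfrac12\,\psi(s)^n\e^{ns(\chi_s-\epsilon)} .
\]
\end{lemma}
\begin{proof}
The event $G=\{\max_{j\le n}|S_j+j\chi_s|\le\epsilon n\}$ has $\tP_s[G]\ge\frac12$ for large $n$. On $G$ we have $y+S_j\ge2\epsilon n$. By \eqref{eq:t} and induction on $j\le n$, we get $|Y_j-y-S_j|\le Cn\e^{-\beta\epsilon n}\le1$ and $Y_j\ge\epsilon n$, so the orbit survives. Finally, $\Prb[G]=\psi(s)^n\,\tE_s[\e^{-sS_n};G]$.
\end{proof}

Take $s$ to minimise $\psi$ on $[0,\infty)$, so that $\chi_s^+=s\chi_s=0$. From any large $y$, a run of $O(\epsilon n)$ contracting maps reaches depth $3\epsilon n$, and such a run has probability $\e^{-O(\epsilon n)}$. The lemma therefore gives
\begin{equation}\label{eq:minpsi}
\lambda_u\ge\min_{s\ge0}\psi(s).
\end{equation}
In particular, $\lambda_u<1$ requires $\chi_0>0$. For a converse, call the hole \emph{accessible} if for each compact $K$ there is an $N$ with $\sup_{y\in K}\Prb_y[\tau>N]<1$.

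\begin{proposition}\label{prop:crit}
Suppose that $\chi_0>0$ and the hole is accessible.
\begin{itemize}
\item[(a)] If $Mm\le Cm$, then $\lambda_u<1$.
\item[(b)] If for each compact $K$ the sets $T_\omega(K)\cap\Omega$ lie in a common compact subset of $\Omega$, then $\kappa<1$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $s\in(0,1)$ and $\lambda_1$ with $\psi(s)<\lambda_1<1$. Put $M_\theta\eta=M((\one_{y>L}+\theta\one_{y\le L})\eta)$. By \eqref{eq:t}, the part $y>L$ of the density $\e^{-sy}$ is mapped to at most $(\psi(s)+O(\e^{-\beta L}))\e^{-sy}$. In case (a), the part $y\le L$ contributes at most $C_L\theta\e^{-y}$. Taking $L$ large and then $\theta\in(0,1)$ small gives $M_\theta\e^{-sy}\le\lambda_1\e^{-sy}$. In case (b), the same choices give $M_\theta^*\e^{sy}\le\lambda_1\e^{sy}$ for the adjoint operator.

Let $J_n$ count the times $j<n$ with $Y_j\le L$. It follows that $\Exp[\theta^{J_n};\tau>n]\le C\lambda_1^n$, starting from $m$ in case (a), and uniformly over compact sets of starting points in case (b). Accessibility, used at every $N$th visit to $[0,L]$, gives $\Prb[J_n\ge k,\tau>n]\le C\e^{-ck}$. Hence $\Prb[\tau>n]\le C\theta^{-\epsilon n}\lambda_1^n+C\e^{-c\epsilon n}$, which decays exponentially for small $\epsilon$.
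\end{proof}

\paragraph{Examples.} Let $T_1$ be piecewise $C^2$, with finitely many branches and $|T_1'|$ bounded below. Suppose that its first branch is increasing and onto, lies above the diagonal, and has multiplier $a_1>1$. Let $T_2$ be $C^2$ on $[0,1]$, with $T_2(0)=0$, $T_2'>0$, $T_2(x)<x$ for $x>0$, and multiplier $a_2<1$. Give $T_1$ any open interval $J$ away from $0$ as a hole, and also kill the finitely many points that it sends to $0$.

If $\ln a_1/\ln a_2$ is irrational, the hole is accessible. Indeed, by Koenigs linearisation, $a_2^{-k}T_2^kx$ has a positive limit, and $a_1^lT_1^{-l}J$, taken along the first branch, tends to a non-degenerate interval. So $T_2^kx\in T_1^{-l}J$ for some $k,l$. The same $k,l$ work for nearby $x$, and compactness gives uniformity. Thus $\lambda_u<1$ whenever $\chi_0>0$. If the hole is enlarged to cover neighbourhoods of the other zeros of $T_1$, then also $\kappa<1$. Further maps can be added without destroying accessibility.

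\subsection{Survival estimates}

\emph{From now on we assume $\lambda_u<1$.} By \eqref{eq:minpsi} there is a unique $\sigma_u>0$ with $\psi(\sigma_u)=\lambda_u$ and $\psi'<0$ on $(-\infty,\sigma_u)$. So $\psi$ maps $(0,\sigma_u)$ bijectively onto $(\lambda_u,1)$.

Put $\ell_s(y)=\e^{sy}(2-\e^{-\beta y/2})$. By \eqref{eq:t},
\[
\Exp[\max(1,t_\omega'(y))\,\ell_s(t_\omega y)]=2\psi(s)\e^{sy}-\psi(s-\tfrac\beta2)\e^{(s-\beta/2)y}+O(\e^{(s-\beta)y}).
\]
Since $\psi(s-\beta/2)>\psi(s)$ on $[0,\sigma_u]$, every sufficiently large $L\ge B+2$ satisfies
\begin{equation}\label{eq:lyap}
\Exp[\max(1,t_\omega'(y))\,\ell_s(t_\omega y)]\le\psi(s)\ell_s(y),\qquad y\ge L,\quad s\in[0,\sigma_u].
\end{equation}
Fix such an $L$, large enough that $t_\omega'\ge\frac12$ and $|t_\omega(y)-y-\xi_\omega|\le1$ on $[L,\infty)$. Let $\zeta$ be $0$ on $(-\infty,L]$, $1$ on $[L+1,\infty)$, and linear in between. The operator $Q\eta:=M(\zeta\eta)$ describes orbits that are removed when they leave the neighbourhood of the fixed point. From \eqref{eq:lyap} and $M=Q+M(1-\zeta)$,
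\begin{gather}
\|Q^n\delta_y\|\le2\psi(s)^n\e^{sy},\label{eq:Qbound}\\
M^n=Q^n+\sum_{k=1}^nM^k(1-\zeta)Q^{n-k}.\label{eq:dec}
\end{gather}
If $h>0$ on $\R$ and $\ln h$ is Lipschitz, then
\begin{equation}\label{eq:star}
|M(\zeta h)-\zeta M_0h|\le C\e^{-\beta y}h\qquad\text{on }[0,\infty),
\end{equation}
where $C$ depends on $h$ only through the Lipschitz constant. For large $y$ this follows from \eqref{eq:t} and $M(\zeta h)(y)=\Exp[(\zeta h/t_\omega')(t_\omega^{-1}y)]$. For bounded $y$, both terms on the left are $O(h)$.

\begin{lemma}\label{lem:upper}
Let $0<s<\sigma_u$. Then $\int_k^{k+1}\Prb_y[\tau>n]\,\dd y\le C\psi(s)^n\e^{sk}$ for all $k,n\ge0$. If $\psi(s)>\kappa$, then also $\Prb_y[\tau>n]\le C\psi(s)^n\e^{sy}$ for all $y,n\ge0$.
\end{lemma}
\begin{proof}
Take $h=\e^{-sy}+\e^{-s'y}$ with $s<s'<\min(s+\beta,\sigma_u)$. By \eqref{eq:star},
\[
M(\zeta h)\le\psi(s)\zeta h-(\psi(s)-\psi(s'))\zeta\e^{-s'y}+C\e^{-\beta y}h\le\psi(s)\zeta h+C\,m|_K
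\]
for some compact $K$. Iterating, and using $\psi(s)>\lambda_u$, gives $\|M^n(\zeta h)\|\le C\psi(s)^n$. Enlarging $K$, we have $\one_{[k,k+1]}\le\e^{s(k+1)}(\zeta h+Cm|_K)$, which proves the first claim. If $\kappa<\lambda'<\psi(s)$, then \eqref{eq:dec} and \eqref{eq:Qbound} bound $\Prb_y[\tau>n]$ by $C\e^{sy}\sum_{k=0}^n\lambda'^k\psi(s)^{n-k}$, which proves the second.
\end{proof}

For $0<s<\sigma_u$ we define a weight and a norm by
\begin{equation}
V_s(y):=\sum_{n\ge0}\psi(s)^{-n}\Prb_y[\tau>n],\qquad\|\eta\|_s:=\int V_s\,\dd|\eta| .
\end{equation}
These increase with $s$, and have the following properties.
\begin{itemize}
\item[(N1)] $\|\eta\|\le\|\eta\|_s$ and $\|M\eta\|_s\le\psi(s)\|\eta\|_s$, since $M^*V_s=\psi(s)(V_s-1)$.
\item[(N2)] $V_s(y)\ge\e^{sy-o(y)}$ as $y\to\infty$, by Lemma~\ref{lem:lower} with $n=\lfloor y/(\chi_s+3\epsilon)\rfloor$.
\item[(N3)] $\|\e^{-s'y}\|_s<\infty$ for $s'>s$, and $V_s$ is locally bounded if $\psi(s)>\kappa$. Both follow from Lemma~\ref{lem:upper}, applied at an exponent slightly larger than $s$.
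\end{itemize}

For Secs.~\ref{sec:qsd}--\ref{sec:qed}, fix $\sigma\in(0,\sigma_u)$, and write $\lambda=\psi(\sigma)$ and $\tP=\tP_\sigma$. Choose $\delta\in(0,\beta/2]$ so that $s_*:=\sigma+\delta<\sigma_u$, and so that $\psi(s_*)>\kappa$ if $\lambda>\kappa$. Then choose $0<b<\min(\sigma,\delta)$ with
\begin{equation}
\vartheta:=\e^{bB}\psi(s_*)/\lambda<1 .
\end{equation}

\section{Conditionally invariant measures (QSDs)}\label{sec:qsd}

\begin{theorem}\label{thm:exist}
There is an absolutely continuous QSD $\nu_\sigma$ with eigenvalue $\lambda=\psi(\sigma)$ and the following properties.
\begin{itemize}
\item[(a)] $\nu_\sigma((0,x])=cx^\sigma(1+O(x^{\delta/2}))$ as $x\to0$.
\item[(b)] If $\dd\mu/\dd x=c\,x^{\sigma-1}(1+O(x^\theta))$ on $(0,1]$ for some $c,\theta>0$, then $\|\mu_n-\nu_\sigma\|\to0$ exponentially fast.
\item[(c)] $\dd\nu_\sigma/\dd x\ge cx^{\sigma-1}$ near $0$.
\end{itemize}
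Conversely, a QSD whose density is bounded below on compact subsets of $\Omega$ has eigenvalue at least $\lambda_u$.
\end{theorem}

\subsection{Analytic construction}

We correct the linearised eigenfunction $h=\e^{-\sigma y}$ by a telescoping series, as in Cook's method in scattering theory. By \eqref{eq:star}, the error $r_0=M(\zeta h)-\lambda\zeta h$ is $O(\e^{-(\sigma+\beta)y})$, so $\|r_0\|_{s_*}<\infty$ by (N3). We have
\[
\lambda^{-n}M^n(\zeta h)=\zeta h+\sum_{k<n}\lambda^{-k-1}M^kr_0,
\]
and by (N1) the series converges geometrically in $\|\cdot\|_{s_*}$. Hence
\begin{equation}\label{eq:nuhat}
\hat\nu:=\lim_{n\to\infty}\lambda^{-n}M^n(\zeta h)=\zeta\e^{-\sigma y}+r,\qquad\|r\|_{s_*}<\infty .
\end{equation}
As a total variation limit of non-negative densities, $\hat\nu$ is a non-negative density, and $M\hat\nu=\lambda\hat\nu$. By (N2), $|r|([t,\infty))\le\e^{-s_*t+o(t)}$. So $\hat\nu\neq0$, and $\nu_\sigma:=\hat\nu/\|\hat\nu\|$ satisfies (a).

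In (b), $\mu-c\hat\nu$ has finite $\|\cdot\|_s$ norm for some $s>\sigma$. By (N1), $\|\lambda^{-n}M^n\mu-c\hat\nu\|\le C(\psi(s)/\lambda)^n$, which proves (b).

\subsection{Analysis of positivity}

Put $g=\e^{-\sigma y}-A\e^{-s_*y}$ with $A\ge1$. Applying \eqref{eq:star} to each term gives $M(\zeta g)\ge\lambda g$ for all $y$ beyond a threshold that does not depend on $A$. Take $A$ so large that $g\le0$ up to this threshold. Since $g^+\ge\zeta g$, we get $Mg^+\ge\lambda g^+$ everywhere. Thus $\lambda^{-n}M^ng^+$ increases with $n$, and by the proof of (b) its limit is $\hat\nu$. So $\hat\nu\ge g^+$, which proves (c).

Finally, if a QSD $\nu$ satisfies $\nu\ge c_Km|_K$ for each compact $K$, then $\|M^n\nu\|\ge c_K\|M^n(m|_K)\|$, and its eigenvalue is at least $\lambda_u$. This completes the proof of Theorem~\ref{thm:exist}.\qed

\medskip
In the examples above, suppose that the hole avoids the first branch of $T_1$. Iterating that branch spreads the bound (c) over $\Omega$, so $\nu_\sigma$ has full support and locally bounded-below density. Among such QSDs the range $(\lambda_u,1)$ is therefore optimal, apart from its lower endpoint.

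\section{Analysis of shape}\label{sec:shape}

\subsection{Shape and escape rate}

Write $F(t)=\mu([t,\infty))$ in the coordinate $y$. We say that $\mu$ has \emph{shape} $\sigma$ if its local dimension at the fixed point exists and equals $\sigma$:
\begin{equation}
\lim_{x\to0}\frac{\ln\mu((0,x])}{\ln x}=\sigma,\qquad\text{that is,}\qquad F(t)=\e^{-\sigma t+o(t)} .
\end{equation}
The shape in \cite{BK} is the corresponding one-sided limit, multiplied by $\ln2$.

We call $\mu$ \emph{regular} if it has a density $f(y)\le CF(y-c)$, or equivalently $x\,\dd\mu/\dd x\le C\mu((0,Cx])$. This includes all non-increasing densities in $x$, and all densities that are constant on dyadic intervals $(2^{-k-1},2^{-k}]$. We call $\mu$ \emph{admissible} if it is regular or if $\lambda>\kappa$. Thus for $\lambda>\kappa$ every probability measure is admissible, including atomic and singular ones.

\begin{lemma}\label{lem:taub}
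Suppose that $\|M^n\mu\|\le\lambda^n\e^{o(n)}$, and that for some $c\ge0$ and all small $\theta>0$,
\begin{equation}\label{eq:taub}
\sum_{k\ge0}F(k-c)\min_\pm\big\{\psi(\sigma\pm\theta)^n\e^{(\sigma\pm\theta)k}\big\}\ge\lambda^n\e^{-o(n)} .
\end{equation}
Then $\mu$ has shape $\sigma$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:lower} gives $F(n(\chi_\sigma+3\epsilon))\le\e^{-n\sigma(\chi_\sigma-\epsilon)+o(n)}$ for every $\epsilon>0$. Hence $F(t)\le\e^{-\sigma t+o(t)}$.

For the lower bound we may shift $F$ and take $c=0$. Suppose that $F(t)\le\e^{-\sigma(1+4\epsilon)t}$ for some $\epsilon>0$ and arbitrarily large $t$. Put $n=\lfloor(1+\epsilon)t/\chi_\sigma\rfloor$, so that
\[
\psi(\sigma\pm\theta)^n=\lambda^n\exp\big(\mp\theta(1+\epsilon)t+O(\theta^2t)+O(1)\big).
\]
Split the sum in \eqref{eq:taub} into three parts. For $k<t$ use the sign $+$, and for $k\ge(1+2\epsilon)t$ use the sign $-$. By the upper bound on $F$, each of these parts is at most $\lambda^n\exp(-\theta\epsilon t+O(\theta^2t)+o(t))$. For the remaining $k$ use the sign $-$ and $F(k)\le F(t)$, which gives at most $\lambda^n\exp(-2\sigma\epsilon t+O(\theta t)+o(t))$. For small $\theta$ this contradicts \eqref{eq:taub}.
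\end{proof}

\begin{theorem}\label{thm:rate}
An admissible $\mu$ satisfies $\|M^n\mu\|^{1/n}\to\psi(\sigma)$ if and only if it has shape $\sigma$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:upper}, for $s$ near $\sigma$,
\begin{equation}\label{eq:cell}
\int_{[k,k+1)}\Prb_y[\tau>n]\,\mu(\dd y)\le C_s\,\psi(s)^n\e^{sk}F(k-c).
\end{equation}
So Lemma~\ref{lem:taub} proves necessity. If $\mu$ has shape $\sigma$, then summing \eqref{eq:cell} over $k$ and letting $s\uparrow\sigma$ gives $\|M^n\mu\|\le\lambda^n\e^{o(n)}$. Lemma~\ref{lem:lower} with $s=\sigma$ gives the matching lower bound.
\end{proof}

\subsection{Limit profiles of the linearised system}

Let $\Gamma$ be the closed subgroup of $\R$ generated by the support of $\xi$. Let $H\subset\Gamma$ be the closed subgroup generated by the differences of points of that support. By (A3), $H\ne\{0\}$. A \emph{profile} is a non-negative, locally finite, $H$-periodic measure $\varphi$ on $\R$. We call it bounded if it has a bounded density. When $H=\R$, the only profiles are constants.

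Translation by a point of the support of $\xi$ defines a rotation $\Rot$ of profiles, which does not depend on the point chosen. We have
\begin{equation}
M_0(\e^{-\sigma y}\varphi)=\lambda\e^{-\sigma y}\Rot\varphi ,
\end{equation}
and $\Rot\varphi=\varphi$ exactly when $\varphi$ is $\Gamma$-periodic.

Given $\mu$ of shape $\sigma$, define
\[
\rho_n:=\lambda^{-n}\e^{\sigma y}M_0^n\mu,\qquad U_n(t):=\int\e^{-b|y-t|}\rho_n(\dd y),\qquad Z_n:=U_n(0).
\]
Then $\rho_n$ is the convolution of $\rho_0$ with the $\tP$-law of $S_n$, so $U_n(t)=\tE\,U_0(t-S_n)$. Moreover $\ln U_n$ is $b$-Lipschitz, and consequently
\begin{equation}\label{eq:Z}
U_n(t)\le\e^{b|t|}Z_n,\qquad Z_{n+j}\le\e^{bB|j|}Z_n\quad(j\ge-n).
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $\mu$ have shape $\sigma$. Every sequence of times tending to infinity has a subsequence along which $\rho_{n+j}/Z_n\to\Rot^j\varphi$ vaguely for all $j\in\Z$, for some profile $\varphi\ne0$.
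\end{lemma}
We call such a $\varphi$ a \emph{limit profile} of $\mu$. The proof adapts the ratio limit argument of Chung and Erd\H os \cite{CE}.
\begin{proof}
The function $U_0$ is bounded on $(-\infty,0]$, and $U_0(t)=\e^{o(t)}$ as $t\to+\infty$. The upper bound here follows by summing $\e^{-b|k-t|}\e^{\sigma(k+1)}F(k)$ over $k$. The lower bound follows from $\mu([t,(1+\epsilon)t))=\e^{-\sigma t+o(t)}$ for each $\epsilon>0$. Now $|S_n|\le Bn$, and $-S_n/n\to\chi_\sigma>0$ under $\tP$. So for fixed $t$ we have $U_n(t)=\e^{o(n)}$, and $U_0(t-S_n)\le\e^{o(n)}$ uniformly in the noise.

Let $u$ lie in the support of $\xi$. Put $A=(u-\epsilon,u+\epsilon)$ and $\alpha=\tP[\xi\in A]>0$, and let $N$ count the indices $i\le n+1$ with $\xi_{\omega_i}\in A$. By exchangeability,
\[
\tE[U_n(t-\xi);\xi\in A]=\tE\Big[U_0(t-S_{n+1})\frac{N}{n+1}\Big]=(\alpha+o(1))\,U_{n+1}(t).
\]
The last step holds because any fixed deviation of $N/(n+1)$ from $\alpha$ has exponentially small probability, while the weights are subexponential. The left side lies within a factor $\e^{b\epsilon}$ of $\alpha U_n(t-u)$. Letting $\epsilon\to0$, we obtain
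\begin{equation}\label{eq:ratio}
U_{n+1}(t)/U_n(t-u)\to1 .
\end{equation}

By the Arzel\`a--Ascoli theorem, $U_n/Z_n\to U>0$ locally uniformly along a subsequence. Since \eqref{eq:ratio} holds for every $u$ in the support, $U$ is $H$-periodic and $U_{n+j}/Z_n\to\Rot^jU$. As distributions, $2b\rho_n=b^2U_n-U_n''$. The claim therefore holds with $\varphi=(b^2U-U'')/(2b)$, which is non-zero because its mean over a period is positive.
\end{proof}

\subsection{Passing to the nonlinear system}

\begin{lemma}\label{lem:wave}
For each profile $\varphi$, the weak limit $w_\varphi:=\lim_n\lambda^{-n}Q^n(\e^{-\sigma y}\Rot^{-n}\varphi)$ exists and is finite, and $Qw_\varphi=\lambda w_{\Rot\varphi}$. For every Lipschitz $g$ with compact support in $(0,\infty)$,
\begin{equation}\label{eq:trace}
\e^{\sigma t}\langle w_\varphi,g(\cdot-t)\rangle\to\langle\varphi,\e^{-\sigma y}g\rangle\qquad\text{as }t\to\infty\text{ in }H .
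\end{equation}
If $\mu$ has shape $\sigma$, then $c\lambda^nZ_n\le\|Q^n\mu\|\le C\lambda^nZ_n$. Along a subsequence with limit profile $\varphi$,
\begin{equation}\label{eq:Qlim}
\lambda^{-n-j}Z_n^{-1}Q^{n+j}\mu\to w_{\Rot^j\varphi}\quad\text{weakly, for every }j\in\Z .
\end{equation}
\end{lemma}
\begin{proof}
Measures in the range of $Q$ are supported in $[1,\infty)$. It therefore suffices to test against bounded Lipschitz functions $g$ on $\R$ that vanish on $(-\infty,0]$. The adjoint $Q^*g=\zeta\,\Exp[g\circ t_\omega]$ preserves this class. Put $|g|_*=\operatorname{ess\,sup}\,\e^{-s_*y}(|g|+|g'|)$.

If $|g|_*\le1$, then induction using \eqref{eq:lyap} and $|\zeta'|\le1$ gives, on $[0,\infty)$,
\[
|Q^{*i}g|\le\psi(s_*)^i\ell_{s_*},\qquad|(Q^{*i}g)'|\le(i+1)\psi(s_*)^i\ell_{s_*}.
\]
The function $(Q^*-M_0^*)g$ vanishes for $y<-B$ and is $O(|g|_*)$ on $[-B,L+1]$. Beyond that interval it is $O(|g|_*\e^{(s_*-\beta)y})$, by \eqref{eq:t}. Since $s_*-\beta\le\sigma-\delta$, the functions $D_ig:=\e^{-\sigma y}(Q^*-M_0^*)Q^{*i}g$ satisfy
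\begin{equation}\label{eq:D}
|D_ig|\le C(i+1)\psi(s_*)^i\,|g|_*\,\e^{-\delta|y|} .
\end{equation}
The identity $Q^n-M_0^n=\sum_{i<n}Q^i(Q-M_0)M_0^{n-1-i}$ gives
\begin{equation}\label{eq:duh}
\lambda^{-n}\langle Q^n\mu,g\rangle=\langle\rho_n,\e^{-\sigma y}g\rangle+\sum_{i<n}\lambda^{-i-1}\langle\rho_{n-1-i},D_ig\rangle .
\end{equation}

First replace $\mu$ by $\e^{-\sigma y}\Rot^{-n}\varphi$, so that $\rho_j=\Rot^{j-n}\varphi$. By \eqref{eq:D}, the right side of \eqref{eq:duh} converges to
\begin{equation}\label{eq:w}
\langle\varphi,\e^{-\sigma y}g\rangle+\sum_{i\ge0}\lambda^{-i-1}\langle\Rot^{-i-1}\varphi,D_ig\rangle=\langle\varphi,\e^{-\sigma y}g\rangle+O(|g|_*).
\end{equation}
The same bounds, applied to cut-off functions, show that the approximating measures give mass $O(\e^{-\sigma t})$ to $[t,\infty)$, uniformly in $n$. So they converge weakly to a finite measure $w_\varphi$, and \eqref{eq:w} equals $\langle w_\varphi,g\rangle$. The relation $Qw_\varphi=\lambda w_{\Rot\varphi}$ follows from the definition. Since $|g(\cdot-t)|_*=\e^{-s_*t}|g|_*$, we obtain \eqref{eq:trace}.

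Now let $\mu$ have shape $\sigma$, and divide \eqref{eq:duh} by $Z_n$. By \eqref{eq:Z} and \eqref{eq:D}, the $i$th term of the sum is $O((i+1)\vartheta^i)$ uniformly in $n$. This gives the upper bound on $\|Q^n\mu\|$. Each test function in \eqref{eq:duh} is continuous and $o(\e^{-b|y|})$, so each term converges along the subsequence of Lemma~\ref{lem:ratio}. Dominated convergence gives \eqref{eq:Qlim}. The lower bound on $\|Q^n\mu\|$ follows, because every subsequence has a limit profile $\varphi\ne0$, and $w_\varphi\ne0$ by \eqref{eq:trace}.
\end{proof}

Adding the orbits that have left the neighbourhood of the fixed point, we define
\begin{equation}\label{eq:W}
W\varphi:=w_\varphi+\sum_{k\ge1}\lambda^{-k}M^k(1-\zeta)w_{\Rot^{-k}\varphi}.
\end{equation}
This is linear and monotone in $\varphi$. From $M=Q+M(1-\zeta)$ we get $MW\varphi=\lambda W\Rot\varphi$.

Suppose that $\sup_k\|(1-\zeta)w_{\Rot^{-k}\varphi}\|_s<\infty$ for some $s\in(\sigma,\sigma_u)$. Then the series in \eqref{eq:W} has finite $\|\cdot\|_s$ norm. By (N2), the limit \eqref{eq:trace} also holds for $W\varphi$, so \emph{$W\varphi$ determines $\varphi$}. This supposition holds for all profiles if $\lambda>\kappa$, by (N3). It also holds for bounded profiles. Indeed, $Q^n\e^{-\sigma y}\le M^n(\zeta\e^{-\sigma y})$ for $n\ge1$, so
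\begin{equation}\label{eq:wdom}
w_\varphi\le\|\varphi\|_\infty\,\hat\nu ,
\end{equation}
and $\|(1-\zeta)\hat\nu\|_{s_*}<\infty$ by \eqref{eq:nuhat}. In both cases, for $\varphi\ne0$, we write $\nu_{\sigma,\varphi}:=W\varphi/\|W\varphi\|$. By \eqref{eq:wdom} and \eqref{eq:cont}, this measure is absolutely continuous when $\varphi$ is bounded.

\subsection{Classification of QSDs}

We call a QSD $\nu$ with eigenvalue $\lambda$ \emph{tame} if its mass away from the fixed point escapes strictly faster than the whole:
\[
\limsup_{n\to\infty}\|M^n(\nu|_K)\|^{1/n}<\lambda\qquad\text{for every compact }K\subset\Omega .
\]
Since $\lambda>\lambda_u$, any QSD with a locally bounded density is tame. So is $\nu_\sigma$, by \eqref{eq:nuhat}. If $\lambda>\kappa$, every QSD with eigenvalue $\lambda$ is tame.

\begin{theorem}\label{thm:class}
Every tame QSD with eigenvalue $\lambda=\psi(\sigma)$ equals $W\varphi$ for exactly one $\Gamma$-periodic profile $\varphi$. Conversely, let $\varphi\ne0$ be a $\Gamma$-periodic profile. If $\varphi$ is bounded or $\lambda>\kappa$, then $\nu_{\sigma,\varphi}$ is a tame QSD with eigenvalue $\lambda$. In particular:
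\begin{itemize}
\item[(a)] If $\Gamma=\R$, then $\nu_\sigma$ is the only tame QSD with eigenvalue $\lambda$. If also $\lambda>\kappa$, it is the only QSD of any kind with this eigenvalue.
\item[(b)] If $\Gamma\ne\R$, the tame QSDs with eigenvalue $\lambda$ form an infinite-dimensional family.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\nu$ be tame, so that $\|(1-\zeta)\nu\|_s<\infty$ for some $s\in(\sigma,\sigma_u)$. Since $Q\nu\le\lambda\nu$, the measures $\lambda^{-n}Q^n\nu$ decrease to a limit $w\le\nu$. Apply \eqref{eq:dec} to $\nu=\lambda^{-n}M^n\nu$. The $k$th term is at most $\lambda^{-k}M^k(1-\zeta)\nu$, and these bounds are summable by (N1). Hence
\begin{equation}\label{eq:riesz}
\nu=w+\sum_{k\ge1}\lambda^{-k}M^k(1-\zeta)w .
\end{equation}
Thus $w\ne0$, and $\|Q^n\nu\|\ge\lambda^n\|w\|$. Together with \eqref{eq:Qbound}, this verifies \eqref{eq:taub}, so $\nu$ has shape $\sigma$.

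Take a subsequence with limit profile $\varphi$. Comparing total masses in \eqref{eq:Qlim} shows that $Z_n$ tends to some $Z\in(0,\infty)$ along it. Then $w=Zw_{\Rot^j\varphi}$ for every $j$. By \eqref{eq:trace}, $\Rot\varphi=\varphi$, and \eqref{eq:riesz} reads $\nu=W(Z\varphi)$. Any $\Gamma$-periodic $\varphi'$ with $W\varphi'=\nu$ has $w_{\varphi'}\le\nu$. It therefore satisfies the supposition made after \eqref{eq:W}, and is determined by $\nu$.

In particular, \eqref{eq:nuhat} shows that $\hat\nu=W1$. For the converse, $\Rot\varphi=\varphi$ gives $MW\varphi=\lambda W\varphi$. Tameness is automatic if $\lambda>\kappa$, and follows from $W\varphi\le\|\varphi\|_\infty\hat\nu$ if $\varphi$ is bounded. Finally, the $\Gamma$-periodic profiles are the constants if $\Gamma=\R$, and the finite measures on the circle $\R/\Gamma$ otherwise.
\end{proof}

Thus when $\Gamma=\R$, every QSD with $\lambda>\kappa$ is absolutely continuous, even if there are only two maps.

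\section{Stability analysis of QSDs}\label{sec:stab}

Write $A_n=a_{\omega_1}\cdots a_{\omega_n}$, so that $A_nX_0$ is the orbit of the linearised system.

\begin{theorem}\label{thm:stab}
\begin{itemize}
\item[(a)] Let $H=\R$ and let $\mu$ be admissible. Then $\mu_n\to\nu_\sigma$ weakly if and only if $\mu$ has shape $\sigma$.
\item[(b)] Let $H$ be arbitrary and let $\mu$ be regular. If $\mu$ has shape $\sigma$, then its limit profiles $\varphi$ are bounded, $(\mu_n)$ is tight, and the limit points of $(\mu_n)$ are exactly the corresponding $\nu_{\sigma,\varphi}$. For a bounded $\Gamma$-periodic profile $\varphi\ne0$, we have $\mu_n\to\nu_{\sigma,\varphi}$ weakly if and only if $\mu$ has shape $\sigma$ and
\begin{equation}\label{eq:E}
\Prb_\mu[A_nX_0\le x\mid A_nX_0\le1]\to\frac{\int_0^xu^{\sigma-1}\varphi(-\ln u)\,\dd u}{\int_0^1u^{\sigma-1}\varphi(-\ln u)\,\dd u},\qquad0<x\le1 .
\end{equation}
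\item[(c)] If $H\ne\R$, there are regular $\mu$ of shape $\sigma$ for which $\mu_n$ does not converge to $\nu_\sigma$. If also $H\ne\Gamma$, there are such $\mu$ for which $\mu_n$ does not converge at all.
\end{itemize}
\end{theorem}

The three resulting regimes are summarised in Table~\ref{tab}. A system of two maps always has $H\ne\R$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
groups & example multipliers & tame QSDs for each $\lambda$ & rotation of profiles\\\hline
$H=\R$ & $2,\ 1/2,\ 1/3$ & one & trivial\\\hline
$H\ne\R,\ \Gamma=\R$ & $2,\ 1/3$ & one & quasi-periodic\\\hline
$\Gamma\ne\R$ & $2,\ 1/2$ & infinitely many & periodic\\\hline
\end{tabular}
\caption{The three arithmetic regimes. The Pelikan map belongs to the last.}\label{tab}
\end{table}

\subsection{Mass leaving the fixed point}

Let $\mu$ be admissible with shape $\sigma$, and put $e_j=(1-\zeta)Q^j\mu$. We first show that
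\begin{equation}\label{eq:ej}
\|e_j\|_{s_*}\le C\lambda^jZ_j .
\end{equation}
If $\lambda>\kappa$, this follows from (N3) and Lemma~\ref{lem:wave}.

If $\mu$ is regular, we use the envelopes $h_n=\lambda^n\e^{-\sigma y}U_n$. They satisfy $h_{n+1}=M_0h_n$, and $\ln h_n$ is $(\sigma+b)$-Lipschitz. Because $b<\sigma$, the density of $\mu$ obeys
\begin{equation}\label{eq:env}
f(y)\le CF(y-c)=C\int_{z\ge y-c}\e^{-\sigma z}\rho_0(\dd z)\le Ch_0(y).
\end{equation}
Telescoping gives
\[
M^j(\zeta h_0)=\zeta h_j+\sum_{k<j}M^k\big[M(\zeta h_{j-1-k})-\zeta h_{j-k}\big].
\]
By \eqref{eq:star} and \eqref{eq:Z}, the bracket is at most $C\lambda^{j-k}\e^{bBk}Z_j\,\e^{-(\sigma+\beta-b)y}$ in absolute value. Since $\sigma+\beta-b>s_*$, properties (N1) and (N3) bound the $\|\cdot\|_{s_*}$ norm of the sum by $C\lambda^jZ_j\sum_k\vartheta^k$. Also $\|(1-\zeta)h_j\|_{s_*}\le C\lambda^jZ_j$. For $j\ge1$ we have $e_j\le C(1-\zeta)M^j(\zeta h_0)$, while $e_0\le C(1-\zeta)h_0$. This proves \eqref{eq:ej}.

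Combining \eqref{eq:ej} with (N1) and \eqref{eq:Z} yields
\begin{equation}\label{eq:dom}
\|M^ke_{n-k}\|\le C\vartheta^k\lambda^nZ_n .
\end{equation}

\subsection{Convergence and oscillation}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\mu$ be as in (a) or (b), with shape $\sigma$, and take a subsequence with limit profile $\varphi$. In case (a), $\varphi$ is constant. In case (b), \eqref{eq:env} gives $\rho_0\le CU_0$, hence $\rho_n\le CU_n$, and so $\varphi$ is bounded. In both cases every $w_{\Rot^{-k}\varphi}$ is absolutely continuous, by \eqref{eq:wdom}. Therefore \eqref{eq:Qlim} and \eqref{eq:cont} give, for each fixed $k$,
\[
\frac{M^ke_{n-k}}{\lambda^nZ_n}\to\lambda^{-k}M^k(1-\zeta)w_{\Rot^{-k}\varphi}\quad\text{weakly}.
\]
By \eqref{eq:dom} we may sum over $k$ in \eqref{eq:dec}. We obtain $\lambda^{-n}Z_n^{-1}M^n\mu\to W\varphi\ne0$, so $\mu_n\to\nu_{\sigma,\varphi}$ along the subsequence. Every subsequence contains one of this kind. This proves sufficiency in (a), and the description of the limit points in (b).

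Conversely, suppose that $\mu_n$ converges weakly to an absolutely continuous QSD with eigenvalue $\lambda$. By \eqref{eq:cont}, $\|M^{n+1}\mu\|/\|M^n\mu\|=\|M\mu_n\|\to\lambda$. Theorem~\ref{thm:rate} then shows that $\mu$ has shape $\sigma$. This completes (a).

For (b), let $\mu$ have shape $\sigma$. Since $W$ is injective on bounded profiles, $\mu_n\to\nu_{\sigma,\varphi}$ exactly when all limit profiles are proportional to $\varphi$. The left side of \eqref{eq:E} equals
\[
\int_{y\ge-\ln x}\e^{-\sigma y}\rho_n(\dd y)\Big/\int_{y\ge0}\e^{-\sigma y}\rho_n(\dd y).
\]
Along a subsequence with limit profile $\varphi'$, it tends to the right side of \eqref{eq:E} with $\varphi'$ in place of $\varphi$. So \eqref{eq:E} also holds exactly when all limit profiles are proportional to $\varphi$.

For (c), let $\varphi$ be a non-constant profile with density bounded above and below, and let $\mu\propto\e^{-\sigma y}\varphi$ on $[0,\infty)$. This $\mu$ is regular, with shape $\sigma$, and
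\begin{equation}\label{eq:osc}
\rho_n(y)=c\,(\Rot^n\varphi)(y)\,\tP[S_n\le y].
\end{equation}
The last factor tends to $1$ locally uniformly. So the limit profiles are, up to positive factors, the limit points of $\Rot^n\varphi$. A rotation of the circle is recurrent, so these include $\varphi$ and $\Rot\varphi$. In particular $\nu_{\sigma,\varphi}\ne\nu_\sigma$ is a limit point of $\mu_n$. If $H\ne\Gamma$, choose $\varphi$ with $\Rot\varphi\ne\varphi$. These two profiles have the same mean, so they are not proportional, and they give distinct limit points.
\end{proof}

\section{Quasi-ergodic distributions (QEDs)}\label{sec:qed}

A QED is a limit of time averages conditioned on survival \cite{DS}, and it is used to define conditioned Lyapunov exponents \cite{ELR}. For initial distributions of shape $\sigma<\sigma_u$, these averages are governed entirely by the fixed point.

\begin{theorem}\label{thm:lyap}
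Let $\mu$ be admissible with shape $\sigma$, and condition on $\tau>n$.
\begin{itemize}
\item[(a)] For each $x>0$ there is a $C$ such that $\Prb_\mu[\max_{j<n-k}X_j\ge x\mid\tau>n]\le C\vartheta^k$ for all $n>k\ge0$. Hence $n^{-1}\sum_{j<n}\delta_{X_j}$ converges in probability to the point mass at $x=0$.
\item[(b)] For bounded measurable $G$, we have $n^{-1}\sum_{j\le n}G(\omega_j)\to\tE\,G$ in probability.
\item[(c)] Suppose that $\ln|T_\omega'|$ is defined and uniformly bounded outside the holes, using one-sided derivatives at the ends of branches. Then, in probability,
\[
\frac1n\sum_{j<n}\ln|T'_{\omega_{j+1}}(X_j)|\to\chi_\sigma=-\frac{\psi'(\sigma)}{\psi(\sigma)} .
\]
\end{itemize}
\end{theorem}
\begin{proof}
We may choose $L\ge-\ln x$. Orbits that visit $[0,L]$ before time $n-k$ contribute only to the terms of \eqref{eq:dec} with index greater than $k$. By \eqref{eq:dom}, their mass is at most $C\vartheta^k\lambda^nZ_n$. Since $\|M^n\mu\|\ge\|Q^n\mu\|\ge c\lambda^nZ_n$, this proves (a).

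For (b), put $l=n-\lceil\sqrt n\,\rceil$. Let $E$ be the event that the average of $G(\omega_1),\dots,G(\omega_l)$ differs from $\tE\,G$ by more than a fixed amount. Then $\tP[E]\le2\e^{-c_0l}$ for some $c_0>0$. Take $0<\epsilon<c_0/\sigma$, and take $L$ so large that the error in $t_\omega(y)$ in \eqref{eq:t} is at most $\epsilon$ for $y>L$. By (a), it suffices to consider orbits with $Y_j>L$ for all $j<l$. For these, $0\le Y_l\le Y_0+S_l+\epsilon l$. The unconditioned probability that this happens together with $E$ is therefore at most
\[
\Exp[F(-S_l-\epsilon l);E]\le\e^{\sigma\epsilon l+o(l)}\Exp[\e^{\sigma S_l};E]=\lambda^l\e^{\sigma\epsilon l+o(l)}\,\tP[E].
\]
By Theorem~\ref{thm:rate} this is $o(\|M^n\mu\|)$, which proves (b).

For (c), we have $\ln T_\omega'(x)=\ln a_\omega+O(x^\beta)$ near $0$. Apply (a) with $x$ small, and (b) with $G=\ln a_\omega$.
\end{proof}

So these initial distributions have no QED on $\Omega$. Their conditioned Lyapunov exponent decreases strictly with $\sigma$, and takes every value in $(\chi_{\sigma_u},\chi_0)$. Let $\mathcal D=\tE[\sigma\xi]-\ln\lambda$ be the relative entropy per step of the tilted noise with respect to the original noise. Then
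\begin{equation}
\gamma_{\rm esc}=\sigma\chi_\sigma+\mathcal D ,
\end{equation}
an escape rate formula of Kantz--Grassberger type \cite{KG} in which the local dimension of the initial distribution appears.

\section{Pelikan system}\label{sec:pelikan}

The open Pelikan map of \cite{BK} applies $T_-(x)=x/2$ with probability $q=1-p$, and with probability $p$ applies
\[
T_+(x)=2x\ \text{ on }(0,\tfrac12],\qquad T_+(x)=\frac{2x-1-\ve}{1-\ve}\ \text{ on }(\tfrac{1+\ve}2,1].
\]
The hole of $T_+$ is the remaining interval, and we take $0<p,\ve<1$. Densities that are constant on the cells $(2^{-k-1},2^{-k}]$ evolve according to the Markov chain of \cite{BK}. Here
\[
\psi(s)=p2^{-s}+q2^s,\qquad\Gamma=(\ln2)\Z,\qquad H=(2\ln2)\Z .
\]
For $p>\frac12$, killing in the chain is certain and occurs only from the cell $k=0$. So $\lambda_u$ is the reciprocal of the convergence parameter calculated in \cite{BK}:
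\[
\lambda_u=p(1-\tfrac\ve2)+\frac{q}{1-\ve/2}\quad\text{if }p(2-\ve)^2>4q,\qquad\lambda_u=2\sqrt{pq}\quad\text{otherwise}.
\]
All our theorems then apply, and the conditioned Lyapunov exponent is $\chi_\sigma=(\ln2)\sqrt{\lambda^2-4pq}/\lambda$.

\subsection{Failure of the shape conjecture}

Let $p>\frac12$ and $0<\sigma<\sigma_u$. Give the $k$th cell mass proportional to $c_k2^{-\sigma k}$, where $c_k>0$ depends only on the parity of $k$. This distribution has the form used in \eqref{eq:osc}, with
\[
\varphi(y)=c_{\lfloor y/\ln2\rfloor}\,\e^{(\sigma-1)(y\bmod\ln2)} ,
\]
and $\Rot$ exchanges $c_0$ and $c_1$.

If $c_0=c_1$, then $\mu_n\to\nu_{\sigma,\varphi}$. The limit is constant on cells, so it is the QSD of the chain with eigenvalue $\psi(\sigma)$. This confirms the positivity observed in \cite{BK} on $(\lambda_u,1)$, which can also be obtained from the theory of skip-free chains \cite{Yam,BJ}.

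If $c_0\ne c_1$, the initial distribution has the same shape as that QSD. However, $\mu_n$ has the two distinct limit points $\nu_{\sigma,\varphi}$ and $\nu_{\sigma,\Rot\varphi}$, which the normalised dynamics exchanges. The conjecture of \cite[Sec.~4.2]{BK} is therefore false for every non-principal QSD. Every distribution of the chain is regular, so Theorem~\ref{thm:stab}(b) gives the correct criterion for all of them.

\subsection{The full spectrum of the map}

If we allow densities that are not bounded below, the map has more escape rates than its Markov chain.

\begin{proposition}\label{prop:pel}
For $p\le\frac12$ the open Pelikan map has no QSD. For $p>\frac12$ the eigenvalues of its QSDs are exactly $[2\sqrt{pq},1)$, and each is attained by a QSD whose density is positive almost everywhere.
\end{proposition}
\begin{proof}
Let $N(x)$ be the number of iterations of $T_+$ needed to kill $x$. Then $N(T_+x)=N(x)-1$ and $N(T_-x)=N(x)+1$. So $N(X_n)$ is a simple random walk absorbed at $0$, whose QSDs are classical \cite{SVJ}.

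In detail, a QSD $\nu$ gives no mass to $\{N=\infty\}$, and $\pi_k=\nu(N=k)$ solves $\lambda\pi_k=p\pi_{k+1}+q\pi_{k-1}$ with $\pi_0=0$. Thus $\pi_k\propto\sum_{i+j=k-1}r_1^ir_2^j$, where $r_1,r_2$ are the roots of $pr^2-\lambda r+q=0$. This sequence is non-negative and summable exactly when both roots lie in $(0,1)$. That is the case exactly when $p>\frac12$ and $2\sqrt{pq}\le\lambda<1$.

For such $\lambda$ we pull back from the hole, in the spirit of \cite{DY}. Let $m_k$ be normalised Lebesgue measure on $\{N=k\}$. Since $(T_+)_*m=(1-\ve/2)m$, we have $N<\infty$ almost everywhere and $(T_+)_*m_k=m_{k-1}$, where $m_0:=0$. Put
\[
\nu=\sum_{k\ge1}\sum_{j\ge0}r_1^kr_2^j\,(T_-^j)_*m_k .
\]
This is a finite measure with almost everywhere positive density. Using $T_+T_-=\mathrm{id}$, the coefficient of $(T_-^j)_*m_k$ in $M\nu$ is $r_1^kr_2^j(pr_2+q/r_2)$ for $j\ge1$, and $r_1^k(pr_2+pr_1)$ for $j=0$. Both brackets equal $\lambda$, so $M\nu=\lambda\nu$.
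\end{proof}

When $p(2-\ve)^2>4q$ we have $2\sqrt{pq}<\lambda_u$. The map then has a continuum of fully supported, absolutely continuous QSDs which escape \emph{faster} than the principal QSD, and which the Markov chain does not detect.

\section{Conclusion}

We have shown that the continuous spectrum of QSDs found in \cite{BK} does not depend on the solvability of the Pelikan chain. It occurs in every open random map satisfying (A1)--(A3) with $\lambda_u<1$. The function $\psi$ links the local dimension of the initial distribution to its escape rate and to its conditioned Lyapunov exponent. The groups $\Gamma$ and $H$ decide whether the corresponding QSD is unique, and whether that dimension alone ensures convergence to it.

For $\lambda>\kappa$, the classification covers all QSDs, and when $H=\R$ the convergence criterion covers all initial distributions. For $\lambda_u<\lambda\le\kappa$, our results concern tame QSDs and regular initial distributions. We have not treated the endpoint $\lambda=\lambda_u$ in general, since it depends on the dynamics away from the fixed point. It would also be of interest to extend the classification to higher dimensions, where the random walk $S_n$ is replaced by a product of random matrices.

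\begin{thebibliography}{99}
\bibitem{DS} J.~N. Darroch and E.~Seneta, On quasi-stationary distributions in absorbing discrete-time finite Markov chains, \emph{J. Appl. Probab.} 2 (1965) 88--100.
\bibitem{SVJ} E.~Seneta and D.~Vere-Jones, On quasi-stationary distributions in discrete-time Markov chains with a denumerable infinity of states, \emph{J. Appl. Probab.} 3 (1966) 403--434.
\bibitem{FKMP} P.~A. Ferrari, H.~Kesten, S.~Mart\'inez and P.~Picco, Existence of quasi-stationary distributions. A renewal dynamical approach, \emph{Ann. Probab.} 23 (1995) 501--521.
\bibitem{BK} S.~Brevitt and R.~Klages, Quasi-stationary and quasi-ergodic distributions in the Pelikan random map, arXiv:2607.19084 (2026).
\bibitem{Pel} S.~Pelikan, Invariant densities for random maps of the interval, \emph{Trans. Amer. Math. Soc.} 281 (1984) 813--825.
\bibitem{Yam} K.~Yamato, Existence of quasi-stationary distributions for downward skip-free Markov chains, arXiv:2211.01643 (2022).
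\bibitem{BJ} I.~Ben-Ari and N.~Jiang, Representation and characterization of quasistationary distributions for Markov chains, arXiv:2402.11154 (2024).
\bibitem{MPS} S.~Mart\'inez, P.~Picco and J.~San Mart\'in, Domain of attraction of quasi-stationary distributions for the Brownian motion with drift, \emph{Adv. Appl. Probab.} 30 (1998) 385--408.
\bibitem{LB} S.~Lee and I.~Ben-Ari, Quasi-limiting behavior of drifted Brownian motion, arXiv:2001.04523 (2020).
\bibitem{Pol} P.~Pollett, Domains of attraction of quasi-stationary distributions for an absorbed random walk, arXiv:2611.17791 (2026).
\bibitem{Li} P.-S. Li, Domains of attraction for quasi-stationary distributions of branching processes in random environments, arXiv:2609.27122 (2026).
\bibitem{DY} M.~F. Demers and L.-S. Young, Escape rates and conditionally invariant measures, \emph{Nonlinearity} 19 (2006) 377--397.
\bibitem{KNS} Z.~Kaufmann, A.~N\'emeth and P.~Sz\'epfalusy, Critical states of transient chaos, \emph{Phys. Rev. E} 61 (2000) 2543.
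\bibitem{BS} P.~H. Baxendale and D.~W. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988) 169--215.
\bibitem{CE} K.~L. Chung and P.~Erd\H os, Probability limit theorems assuming only the first moment I, \emph{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{ELR} M.~Engel, J.~S.~W. Lamb and M.~Rasmussen, Conditioned Lyapunov exponents for random dynamical systems, \emph{Trans. Amer. Math. Soc.} 372 (2019) 6343--6370.
\bibitem{KG} H.~Kantz and P.~Grassberger, Repellers, semi-attractors, and long-lived chaotic transients, \emph{Physica D} 17 (1985) 75--86.
\end{thebibliography}

\end{document}
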